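# Nine lonely runners without the smaller cases

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known proofs of the lonely runner conjecture for nine runners combine a computer search with the conjecture for fewer runners. The smaller cases rest on long case analyses and on a second computer search. We show that they are not needed. Four short lemmas and two classical theorems deduce the nine-runner theorem from one published search. The main new observation is that adding a dummy runner of speed 9 makes this search give strict inequalities for six and seven speeds. The proof remains computer-assisted.

## 1. Introduction

Write $\|x\|$ for the distance from $x$ to the nearest integer. With one runner made stationary, the conjecture of Wills and Cusick for nine runners is the following statement.

**Theorem.** *For any nonzero real numbers $v_1,\dots,v_8$ there is a real $t$ such that $\|tv_i\|\ge 1/9$ for all $i$.*

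### Previous results

The conjecture was proved for four runners by Betke and Wills [4], for five by Cusick and Pomerance [8] (see also [5]), for six by Bohman, Holzman and Kleitman [6], and for seven by Barajas and Serra [2].

Rosenfeld [11] proved it for eight runners by computer. His method shows that many primes divide the product of the speeds of a counterexample, contradicting an upper bound of Malikiosis, Santos and Schymura [10].

The Theorem was proved by this method, independently, by Rosenfeld [12] and by Trakulthongchai [14], whose search is much faster. Sungkawichai and Trakulthongchai [13] accelerated the search again and reached thirteen runners. Allikvere [1] improved the upper bound and reached fifteen.

These computer-assisted proofs are all inductive. Nine runners uses the eight-runner theorem, which uses the seven-runner theorem. The bounds of [1] assume every smaller case. Each case that is used needs its own hand proof or its own search.

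### What is new

The proof below assumes no case of the conjecture. It replaces the chain of earlier theorems by two observations.

* One weighted union bound shows that five or fewer speeds beat $1/9$ by a fixed amount (Lemma 1).
* The search for eight speeds, applied with dummy speeds equal to 9, beats $1/9$ by a fixed amount for six or seven speeds (Lemma 4).

These margins are far smaller than the true ones, but they suffice. So we need neither the theorems for four to seven runners, nor the eight-runner computation, nor the theorem of [10]. No lemma or computation from [12] is used.

The prime-divisor strategy is Rosenfeld's [11]. Lemmas 2 and 3 adapt known arguments, which are credited below and proved in full.

### What is not achieved

I do not give a computer-free proof. One substantial input remains: the outcome of Trakulthongchai's exhaustive search, stated as (F) below. I quote this outcome, and I have neither shortened nor rerun the search. The simplification is in the rest of the proof. There is also a trade-off: if all smaller cases are granted, the bounds of [1] allow a shorter list of primes than the one used here.

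## 2. The inputs

**(F) Finite check** ([14, Sections 4–5]). *Let $p$ be one of the 39 primes with $47\le p\le 241$. Let $u_1,\dots,u_8$ be integers, not necessarily distinct, such that none is divisible by $p$ and at least two are not divisible by 3. Then some integer $a$ satisfies*
$$\left\|\frac{au_i}{9p}\right\|\ge\frac19\qquad(1\le i\le 8).$$

In the notation of [14], this says that $I(8,9,p)=\varnothing$. It concerns finitely many residues modulo $9p$, and its verification uses no case of the conjecture.

The search runs as follows. Call a tuple *blocked modulo $N$* if no integer $a$ has $\|au_i/N\|\ge1/9$ for all $i$.

1. List the tuples of nonzero residues that are blocked modulo $p$.
2. Among their lifts modulo $3p$, keep those that are blocked and have at least two entries prime to 3.
3. Lift these modulo $9p$ and apply the same test.

A tuple violating (F) would survive all three steps. No tuple survives. The running time reported in [14] is 15 minutes.

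We also use two classical theorems. The second is needed only to pass from integer to real speeds.

**Minkowski's second theorem** [7, Chapter VIII]. *Let $K\subset\mathbb R^r$ be a compact convex body with $K=-K$. There are numbers $0<\lambda_1\le\dots\le\lambda_r$ and linearly independent points $z_l\in\mathbb Z^r\cap\lambda_lK$ such that $\lambda_1\cdots\lambda_r\operatorname{vol}K\le 2^r$.*

**Kronecker's theorem.** *Let $W$ be the smallest rational subspace of $\mathbb R^n$ containing $v$. Then every point of $W$ lies in the closure of $\mathbb Rv+\mathbb Z^n$.*

## 3. Four lemmas

For $v\in\mathbb Z_{>0}^n$ put
$$\operatorname{ML}(v)=\max_{t\in\mathbb R}\ \min_i\|tv_i\|.$$
Call $v$ *primitive* if $\gcd(v_1,\dots,v_n)=1$. Fix the following decreasing thresholds.

| $n$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|---|---|
| $\delta_n$ | $\frac12$ | $\frac3{10}$ | $\frac15$ | $\frac3{20}$ | $\frac3{25}$ | $\frac19+\frac1{1000}$ | $\frac19+\frac1{2000}$ | $\frac19$ |

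We shall prove, for $n=1,\dots,8$, the statement
$$A(n):\qquad \operatorname{ML}(v)\ge\delta_n\quad\text{for all }v\in\mathbb Z_{>0}^n.$$
Repeated speeds are allowed. After rescaling time, $A(n)$ therefore applies to any vector of positive rationals whose coordinates take at most $n$ distinct values.

### 3.1. Five or fewer speeds

The weight in the next proof is a Riesz product with one factor. Riesz products were applied to this problem by Bedert [3].

**Lemma 1.** *$A(n)$ holds for $n\le5$.*

*Proof.* For $n=1$ take $t=1/(2v_1)$. Let $2\le n\le5$ and put $\delta=\delta_n=3/(5n)$. Discard repeated speeds and let $v_1$ be the smallest speed. Define
$$B_i=\{t\in\mathbb R/\mathbb Z:\|tv_i\|<\delta\},\qquad f(t)=1-\cos(2\pi v_1t).$$
Then $f\ge0$ and $\int f=1$. Substituting $x=tv_1$ gives
$$\int_{B_1}f=2\delta-\frac{\sin 2\pi\delta}{\pi}.$$

For $i\ne1$, the indicator of $B_i$ has period $1/v_i$. Since $0<v_1<v_i$, its Fourier coefficients at $\pm v_1$ vanish, so $\int_{B_i}f=2\delta$.

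Finally, $2\pi\delta\in[3/4,\,3\pi/5]$, so $\sin2\pi\delta>2/3>\pi/5$. Hence
$$\sum_i\int_{B_i}f\le\frac65-\frac{\sin2\pi\delta}{\pi}<1,$$
and the sets $B_i$ do not cover the circle. ∎

### 3.2. A counterexample is small

The next lemma is a version of a lemma of Giri and Kravitz [9, Lemma 3.3].

**Lemma 2.** *Let $W\subseteq\mathbb R^n$ be a rational subspace of dimension $j+1$ that contains a vector with all coordinates positive. If $A(n-j)$ holds, then some $x\in W$ has $\|x_i\|\ge\delta_{n-j}$ for all $i$.*

*Proof.* The rational polyhedron $\{w\in W: w_i\ge1\text{ for all }i\}$ is nonempty and contains no line, so it has a rational vertex $w$. At a vertex, at least $\dim W=j+1$ of the defining inequalities are equalities. The coordinates of $w$ therefore take at most $n-j$ distinct values. By $A(n-j)$, some multiple $x=tw$ works. ∎

The next lemma follows the successive-minima argument of Allikvere [1, Remark 3.9], which builds on [9, 10]; see also [15]. There the thresholds are the conjectured values $1/(m+1)$.

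**Lemma 3.** *Let $2\le n\le 8$ and assume $A(m)$ for all $m<n$. If $v\in\mathbb Z^n_{>0}$ is primitive and $\operatorname{ML}(v)<\delta_n$, then*
$$v_1+\dots+v_n<\prod_{m=1}^{n-1}\frac1{2(\delta_m-\delta_{m+1})}.$$

*Proof.* Put $r=n-1$. Since $v$ is primitive, there is a linear map $\varphi:\mathbb R^n\to\mathbb R^r$ with kernel $\mathbb Rv$ and $\varphi(\mathbb Z^n)=\mathbb Z^r$. The signed maximal minors of its matrix form a vector in the kernel. Their gcd is 1, because $\varphi$ is onto modulo every prime. So the minor omitting column $i$ is $\pm v_i$.

Let $K=\varphi([-1,1]^n)$. All $v_i$ are positive, so a line parallel to $v$ that meets the cube meets the union of the $n$ facets $x_i=1$ exactly once. The images of these facets thus tile $K$, and $\operatorname{vol}K=2^r\sum_i v_i$. With $\lambda_l$ and $z_l$ as in Minkowski's theorem,
$$v_1+\dots+v_n\le\frac1{\lambda_1\cdots\lambda_r}.\tag{1}$$

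Choose $b_l\in\mathbb Z^n$ and $y_l\in[-\lambda_l,\lambda_l]^n$ with $\varphi(b_l)=\varphi(y_l)=z_l$. Then $b_l-y_l\in\mathbb Rv$.

Fix $j$ with $1\le j\le r$. The vectors $v,b_1,\dots,b_j$ are linearly independent, so Lemma 2 gives a point $x$ in their span with $\|x_i\|\ge\delta_{n-j}$ for all $i$. Subtracting integer multiples of the $b_l$ from $x$ preserves these inequalities. We may therefore assume that
$$x=sv+\sum_{l\le j}\theta_lb_l=tv+\sum_{l\le j}\theta_ly_l,\qquad|\theta_l|\le\tfrac12,$$
for some real $s$ and $t$. It follows that
$$\delta_n>\min_i\|tv_i\|\ge\delta_{n-j}-\tfrac12(\lambda_1+\dots+\lambda_j).\tag{2}$$

Put $d_l=2(\delta_{n-l}-\delta_{n-l+1})>0$ and $E_j=\sum_{l\le j}(\lambda_l-d_l)$. Then (2) says that $E_j>0$ for every $j$. Summation by parts gives
$$\sum_{l=1}^r\Bigl(1-\frac{d_l}{\lambda_l}\Bigr)=\frac{E_r}{\lambda_r}+\sum_{j=1}^{r-1}E_j\Bigl(\frac1{\lambda_j}-\frac1{\lambda_{j+1}}\Bigr)>0.$$
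So the ratios $d_l/\lambda_l$ have mean less than 1. By the AM–GM inequality, $d_1\cdots d_r<\lambda_1\cdots\lambda_r$. Together with (1), this proves the lemma. ∎

### 3.3. A counterexample has many prime factors

Put $q_6=109$, $q_7=211$ and $q_8=241$. The first step of the next proof is the "pre-jump" of [5].

**Lemma 4.** *Let $n\in\{6,7,8\}$ and assume $A(n-1)$. If $v\in\mathbb Z_{>0}^n$ is primitive and $\operatorname{ML}(v)<\delta_n$, then every prime $p$ with $47\le p\le q_n$ divides $v_1\cdots v_n$.*

*Proof.* We first show that at least two speeds are prime to 3. If not, then by primitivity exactly one is, say $v_n$. Choose $t$ with $\|tv_i\|\ge\delta_{n-1}$ for all $i<n$. At the times $t$, $t+\frac13$ and $t+\frac23$, the first $n-1$ positions are unchanged. The last runner takes three equally spaced positions, one of which lies in $[\frac13,\frac23]$. This gives $\operatorname{ML}(v)\ge\delta_n$, a contradiction.

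Now suppose that $p$ divides no $v_i$. Append $8-n$ dummy speeds equal to 9 and apply (F). We obtain an integer $a$ such that all eight runners are at distance at least $1/9$ from the origin at time $a/(9p)$. For $n=8$ this is already a contradiction.

For $n<8$, the dummy speed gives $\|a/p\|\ge1/9$, so $p\nmid a$. For each $i\le n$, the number
$$9p\left\|\frac{av_i}{9p}\right\|$$
is an integer that is at least $p$. It is congruent to $\pm av_i\not\equiv0\pmod p$, so it is at least $p+1$. Therefore
$$\operatorname{ML}(v)\ge\frac19+\frac1{9p}.$$
Since $9q_6=981<1000$ and $9q_7=1899<2000$, the right side exceeds $\delta_n$. This is again a contradiction. ∎

## 4. Proof of the Theorem

### Integer speeds

Lemma 1 gives $A(1),\dots,A(5)$. Take $n=6,7,8$ in turn, and suppose that $A(n)$ fails for some $v$. Dividing by the gcd, we may assume that $v$ is primitive.

For $m=1,\dots,7$, the factors $1/(2(\delta_m-\delta_{m+1}))$ are
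$$\frac52,\quad5,\quad10,\quad\frac{50}3,\quad\frac{4500}{71},\quad1000,\quad1000.$$
The first five have product $9\,375\,000/71<133\,000$. Lemma 4, the AM–GM inequality and Lemma 3 give
$$\prod_{\substack{47\le p\le q_n\\ p\text{ prime}}}p\ \le\ v_1\cdots v_n\ <\ \Bigl(\frac{133\,000\cdot1000^{\,n-6}}n\Bigr)^n.\tag{3}$$
This is false in each case:

| $n$ | left side of (3) | right side of (3) |
|---|---|---|
| 6 | $>10^{28}$ | $<(2.3\cdot10^4)^6<10^{27}$ |
| 7 | $>10^{68}$ | $=(1.9\cdot10^7)^7<10^{51}$ |
| 8 | $>10^{82}$ | $<(1.7\cdot10^{10})^8<10^{82}$ |

To check the prime products by hand, multiply the primes in consecutive triples:

* From 47 to 109: $146969\cdot290177\cdot478661\cdot871933\cdot1201289>2\cdot10^{28}$.
* From 113 to 211: $1879981\cdot2837407\cdot3864241\cdot5171489\cdot6672203\cdot8271833>5\cdot10^{39}$.
* From 223 to 241: $11592209\cdot13420567>10^{14}$.

Thus $A(6)$, $A(7)$ and $A(8)$ hold. Since $\|-x\|=\|x\|$, the statement $A(8)$ is the Theorem for nonzero integer speeds. This is the form proved in [12, 14].

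### Real speeds

We may again assume that all $v_i$ are positive. Let $W$ be the smallest rational subspace containing $v$.

If $\dim W=1$, then $v$ is a multiple of a positive integer vector, and $A(8)$ applies. Otherwise, Lemma 2 gives $x\in W$ with $\|x_i\|\ge\delta_7>1/9$ for all $i$. By Kronecker's theorem, $tv$ comes arbitrarily close to $x$ modulo $\mathbb Z^8$. So some $t$ has $\|tv_i\|>1/9$ for all $i$. ∎
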